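\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\BX}{\overline{X}}
\newcommand{\BY}{\overline{Y}}
\newcommand{\TX}{\widetilde{X}}
\newcommand{\TY}{\widetilde{Y}}

\begin{document}

\title[Connection metrics over $S^2$]{A short proof of the classification of nonnegatively curved connection metrics over $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C20}
\keywords{nonnegative curvature, soul, connection metric}

\begin{abstract}
Tapp showed that a nonnegatively curved connection metric on an $\R^3$-bundle or an $S^2$-bundle over $S^2$ is a circle quotient of the product of $S^3$ with the fiber. We give one short argument for both cases, and for any other fiber. It constructs the quotient map directly, by means of the Jacobi equation and the Frobenius theorem.
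\end{abstract}

\maketitle

\section{Introduction}

Gromoll and Tapp~\cite{GT} described all complete metrics of nonnegative curvature on $S^2\times\R^2$ in terms of products and their Riemannian quotients. In the next rank, Tapp~\cite{T} obtained such a description for connection metrics. Recall that the Sharafutdinov map of an open nonnegatively curved manifold onto its soul is a smooth Riemannian submersion (\cite{P}, \cite[Corollary~4]{W}). One speaks of a \emph{connection metric} when its fibers are totally geodesic.

\begin{prop}[{\cite[Proposition 1.2]{T}}]\label{P:R3}
Let $M$ be the total space of an $\R^3$-bundle over $S^2$, with a complete connection metric of nonnegative curvature. Then $M$ is isometric to
$$((S^3,g_0)\times(\R^3,g_f))/S^1$$
for some connection metric $g_0$ on the Hopf bundle and some $S^1$-invariant metric $g_f$ on $\R^3$.
\end{prop}

Here a connection metric on the Hopf bundle $p:S^3\ra B=S^2$ is one of the form $p^*g_B+\ell^2\theta^2$, with $\theta$ a principal connection form and $\ell>0$ a constant. The circle acts on both factors, possibly trivially on the second. As in~\cite{T}, no claim is made about the curvature of $g_0$ or $g_f$.

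Tapp deduces this from the analogous statement for $S^2$-bundles \cite[Proposition~1.3]{T}. We obtain both from the following theorem, in which the fiber is arbitrary. His statement for $S^2$-bundles is the case $F=S^2$.

\begin{theorem}\label{T:main}
Let $M$ be complete and connected, with nonnegative sectional curvature. Let $\pi:M\ra B$ be a Riemannian submersion with totally geodesic fibers onto a surface diffeomorphic to $S^2$, and let $F$ be a fiber. There are a connection metric $g_0$ on the Hopf bundle, an $S^1$-action on $F$, and a complete invariant metric $g_f$ on $F$ such that $\pi$ is isometric to the submersion
$$((S^3,g_0)\times(F,g_f))/S^1\ra(S^3,g_0)/S^1.$$
\end{theorem}

The proof in~\cite{T} has three stages. It reduces the holonomy of an $S^2$-bundle to a circle by studying the zero set of the $A$-tensor. It then models the totally geodesic circle bundle formed by the equators of the fibers, and extends the model to the $S^2$-bundle. Finally, it assembles an $\R^3$-bundle from its distance spheres.

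Our argument needs no holonomy group, equators or distance spheres. The idea is that the horizontal fields of $M$ obey the same bracket relations as those of a suitable connection on the Hopf bundle. Since $S^3$ is simply connected, the Frobenius theorem turns these relations into the quotient map $S^3\times F\ra M$. The relations come from the Jacobi equation, with no need for the soul inequality or the covariant derivative of the $A$-tensor.

Several ingredients are borrowed. The vertical field $U$ below, and the use of its Killing property, are from~\cite{T}. Gronwall's inequality was applied to the curvature of the normal connection in \cite[Lemma~2.1]{T}, through an inequality going back to Strake and Walschap~\cite{SW}. It was applied again in \cite[Section~2]{T4}, which contains a version of Lemma~\ref{L:U} for the normal connection in rank four. For holonomy fields, Lemma~\ref{L:J} is due to Speran\c{c}a~\cite{S}, who derives it from O'Neill's formula for mixed curvatures on the way to an Ambrose--Singer theorem in nonnegative curvature. Related criteria for a Jacobi field to be parallel appear in~\cite{VZ,W}. The construction in Lemma~\ref{L:Phi} is Cartan's technique of the graph, and the formula for $g_f$ is Cheeger's deformation~\cite{C} run backwards.

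\section{Rigidity of the horizontal distribution}

In this section, we find the bracket relations. Let $\pi:M\ra B$ be as in Theorem~\ref{T:main}, and write $F_b=\pi^{-1}(b)$. Orient $B$, and let $\omega$ be its area form and $K$ its Gauss curvature. For a vector field $X$ on $B$, let $\BX$ denote its horizontal lift. Because $B$ is a surface, there is a vertical field $U$ on $M$ such that
$$[\BX,\BY]=\overline{[X,Y]}+\omega(X,Y)\,U\qquad\text{for all }X,Y.$$
We use two standard facts, due to Hermann and O'Neill; see \cite[Chapter~9]{B}.
\begin{enumerate}
\item The horizontal lifts of a path from $b$ to $b'$ define an isometry $F_b\ra F_{b'}$, called its holonomy map. Hence $\pi$ is a fiber bundle, and its fibers are connected since $B$ is simply connected. Also, $U$ is a Killing field on each fiber, since the lifted fields, and therefore their brackets, preserve the metrics of the fibers.
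\item If $\{X,Y\}$ is a local oriented orthonormal frame, then the vertical part of $\nabla_{\BX}\BY$ is $\frac12U$, and $\sec(\BX,\BY)=K-\frac34|U|^2$. In particular, $U$ is bounded on $M$.
\end{enumerate}

\begin{lem}\label{L:J}
In nonnegative curvature, the derivative of a Jacobi field of constant length vanishes either nowhere or everywhere.
\end{lem}

\begin{proof}
Let $J$ be such a field along $\gamma$. On a compact interval, the symmetric operator $R=R(\cdot,\gamma')\gamma'$ has eigenvalues in some $[0,\kappa]$. Differentiating $|J|^2$ twice gives $|J'|^2=\lb RJ,J\rb$. Thus
$$|J''|^2=|RJ|^2\leq\kappa\lb RJ,J\rb=\kappa|J'|^2,$$
and Gronwall's inequality applies to $J'$.
\end{proof}

\begin{lem}\label{L:U}
There are a smooth function $f$ on $B$ with $\int_Bf\omega=2\pi$ and a bounded smooth vertical field $Z$ on $M$, Killing on each fiber, such that
\begin{equation}\label{E:M}
[\BX,\BY]=\overline{[X,Y]}+f\,\omega(X,Y)\,Z,\qquad[\BX,Z]=0.
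\end{equation}
\end{lem}

\begin{proof}
If $U\equiv0$, take $Z=0$ and $f$ constant. Assume from now on that $U\not\equiv0$.

Let $c:[0,a]\ra B$ be a unit-speed geodesic from $b$ to $b'$, with holonomy maps $h_t:F_b\ra F_{c(t)}$. For $v\in T_yF_b$, the field $J(t)=dh_t(v)$ is a Jacobi field of constant length along the horizontal geodesic $h_t(y)$. Extend $X=c'$ locally to an oriented orthonormal frame $\{X,Y\}$. Then $J'=\nabla_J\BX$. This vector is horizontal because the fibers are totally geodesic, and it is orthogonal to $\BX$ because $|\BX|=1$. Since $\lb J',\BY\rb=-\lb J,\nabla_{\BX}\BY\rb$, we have
$$J'=-\tfrac12\lb U,J\rb\BY.$$
By Lemma~\ref{L:J}, the sign of $\lb U,J\rb$ (positive, negative or zero) is independent of $t$.

So the Killing fields $U$ and $W=h_a^*U$ on $F_b$ have the property that $\lb U,v\rb$ and $\lb W,v\rb$ have the same sign for every $v\in TF_b$. They therefore have the same zeros, and elsewhere $W=\lambda U$ for a smooth function $\lambda>0$. The Killing equation gives $0=\lb\nabla_vW,v\rb=d\lambda(v)\lb U,v\rb$ for all $v$, so $d\lambda=0$. A Killing field on a connected manifold is determined by its restriction to any nonempty open set. Hence, on all of $F_b$,
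$$h_a^*U=\lambda U\quad\text{for a constant }\lambda>0.$$

Set $f(b)=\sup_{F_b}|U|<\infty$. As $h_a$ is an isometry, $f(b')=\lambda f(b)$. Any two points of $B$ are joined by a geodesic, so $f>0$ everywhere. The field $Z=U/f$ then satisfies $|Z|\leq1$ and is preserved by holonomy along geodesics. Over a normal ball about $b$, it is obtained from $Z|_{F_b}$ by radial holonomy. So $Z$ is smooth, and so is $f$, since $Z$ vanishes identically on no fiber. Along each horizontal geodesic, $Z$ is one of the fields $J$ above, so $\nabla_{\BX}Z=\nabla_Z\BX$ for all $X$. This proves~\eqref{E:M}. Finally, $\int_Bf\omega>0$, and we make it equal to $2\pi$ by multiplying $f$ and dividing $Z$ by the same constant.
\end{proof}

\section{Connection metrics}

In this section, we construct the quotient map and prove the results stated in the introduction. Let $f$ and $Z$ be as in Lemma~\ref{L:U}. The flow $\varphi_t$ of $Z$ is defined for all $t$, because $Z$ is bounded and $M$ is complete.

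Let $T$ be the generator of the Hopf action $q\mapsto e^{it}q$ on $S^3$. Identify $B$ with the base of the Hopf bundle $p:S^3\ra B$, oriented so that the curvature form of a connection has integral $-2\pi$. Adding a $1$-form from $B$ to a connection form changes its curvature by an arbitrary exact form. So there is a connection form $\theta$ with $\theta(T)=1$ and $d\theta=-p^*(f\omega)$. Its horizontal lifts $\TX$ satisfy
\begin{equation}\label{E:S}
[\TX,\TY]=\widetilde{[X,Y]}+f\,\omega(X,Y)\,T,\qquad[\TX,T]=0,
\end{equation}
exactly as in~\eqref{E:M}. Choose $q_0\in S^3$ with $F=F_{p(q_0)}$.

\begin{lem}\label{L:Phi}
There is a smooth map $\Phi:S^3\times F\ra M$ such that
$$d\Phi(\TX,0)=\BX,\qquad d\Phi(T,0)=Z,$$
and each $\Phi_q=\Phi(q,\cdot)$ is an isometry from $F$ onto $F_{p(q)}$ that preserves $Z$.
\end{lem}

\begin{proof}
Let $N=\{(q,x)\in S^3\times M\mid p(q)=\pi(x)\}$, a bundle over $S^3$ with fiber $F_{p(q)}$ at $q$. The fields $(\TX,\BX)$ and $(T,Z)$ span a distribution $\D$ on $N$ complementary to the fibers. By~\eqref{E:M} and~\eqref{E:S}, $\D$ is integrable. Every path in $S^3$ has a $\D$-lift from any initial point, because such lifts have bounded speed and $M$ is complete.

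Thus $\D$ is a flat connection over a simply connected base. Its parallel transport from $q_0$ to $q$ is independent of the path, and defines $\Phi_q:F\ra F_{p(q)}$. The resulting map $\Phi$ is smooth and has the stated derivatives.

We can reach $q$ from $q_0$ by a $\theta$-horizontal path followed by an arc of a Hopf circle. So $\Phi_q$ is a holonomy map followed by some $\varphi_t$. Both are isometries of fibers, and both preserve $Z$; for the first, this is because $[\BX,Z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:Phi} gives
$$\Phi(e^{it}q,y)=\varphi_t(\Phi(q,y))=\Phi(q,\varphi_t(y)).$$
Taking $t=2\pi$ shows that $\varphi$ is a circle action on $F$. Since each $\Phi_q$ is a bijection onto $F_{p(q)}$, the map $\Phi$ is onto, and its fibers are the orbits of the free action
$$e^{it}\cdot(q,y)=(e^{it}q,\varphi_{-t}(y)).$$

Let $g_F$ be the metric that $F$ inherits from $M$, and let $Z^\flat=g_F(Z,\cdot)$. Fix a number $\ell>\sup|Z|$, and define
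$$g_0=p^*g_B+\ell^2\theta^2,\qquad g_f=g_F+\frac{Z^\flat\otimes Z^\flat}{\ell^2-|Z|^2}.$$
Both metrics are $S^1$-invariant, and $g_f\geq g_F$ is complete. Passing from $g_F$ to $g_f$ multiplies the squared length of $Z$ by $(1-|Z|^2/\ell^2)^{-1}$ and changes nothing orthogonal to $Z$. For a covector $\eta$ on $F$, this means that
$$|\eta|^2_{g_f}=|\eta|^2_{g_F}-\ell^{-2}\eta(Z)^2.$$

Now let $\xi$ be a covector of $M$ at $\Phi(q,y)$, and let $\xi^v$ be its restriction to the fiber. If $\{X,Y\}$ is orthonormal at $p(q)$, then $\{\TX,\TY,T/\ell\}$ is $g_0$-orthonormal at $q$. By Lemma~\ref{L:Phi},
$$|\Phi^*\xi|^2_{g_0+g_f}=\Big(\xi(\BX)^2+\xi(\BY)^2+\ell^{-2}\xi(Z)^2\Big)+\Big(|\xi^v|^2-\ell^{-2}\xi(Z)^2\Big)=|\xi|^2.$$
So the adjoint of $d\Phi$ preserves lengths; that is, $\Phi$ is a Riemannian submersion. It therefore induces an isometry from $((S^3,g_0)\times(F,g_f))/S^1$ onto $M$. This isometry covers the isometry $(S^3,g_0)/S^1\ra B$, because $\pi(\Phi(q,y))=p(q)$.
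\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:R3}]
A soul $\Sigma$ of $M$ is a closed manifold homotopy equivalent to $S^2$, hence a $2$-sphere. So Theorem~\ref{T:main} applies to the Sharafutdinov map $\pi:M\ra\Sigma$. This fiber bundle is a homotopy equivalence, so $F$ is contractible. Being totally geodesic, $F$ is also complete and nonnegatively curved. Its soul is therefore a point, and $F$ is diffeomorphic to $\R^3$ by the soul theorem~\cite{CG}.
\end{proof}

The circle action on $\R^3$ may be taken to be linear, as it is in~\cite{T}. Indeed, every open nonnegatively curved manifold is diffeomorphic to the normal bundle of its soul in such a way that $\pi$ becomes the bundle projection and the horizontal distribution becomes that of the normal connection \cite[Corollary~7]{W}. In these coordinates $U|_F$ is, up to sign, the curvature endomorphism of that connection. So $Z|_F$ lies in $\mathfrak{so}(3)$, and $\varphi_t$ is the rotation through the angle $kt$ about a fixed axis, for some integer $k$. The holonomy maps of loops are the rotations $\Phi_{e^{it}q_0}=\varphi_t$, so the normal holonomy group is trivial if $k=0$ and is a circle otherwise.

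\end{document}
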